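# Bounds of optimal order on the gluon propagator in the Gribov region

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the minimal Landau and Coulomb gauges the Faddeev-Popov operator is positive. Zwanziger deduced from this that the $SU(N)$ gluon propagator obeys $J\equiv\frac{d-1}{d}\int\frac{d^dk}{(2\pi)^d}\frac{D(k)}{k^2}\le N$. From the same input, and with no approximation, we prove
$$J\le\min\Big\{\frac12+\frac1N,\ \frac{C_d}{N}\Big\},$$
where $C_d$ is an explicit constant that depends only on the dimension. A bound of the same form holds on the lattice. The right-hand side drops from 2 to 1 for $SU(2)$, from 3 to $5/6$ for $SU(3)$, and by a factor of order $N^2$ at large $N$, so that the bound survives the 't Hooft limit.

The order $1/N$ is optimal. Indeed every non-negative $D(k)$ with $J\le1/(2dN)$ is the propagator of some ensemble in the Gribov region. In four space-time dimensions, under the additional hypothesis that the bare field becomes Gaussian as the cut-off is removed, we obtain $\lim J\le1/(2N)$. This is the value given by the perturbative renormalization group.

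## I. Introduction

In Gribov's picture of confinement [1], the functional integral is restricted to the region $\Omega$ of transverse gauge fields whose Faddeev-Popov operator is positive. The restriction limits the long-wavelength components of the field, and so suppresses the gluon propagator $D(k)$ at small $k$. Reviews may be found in [2]. Simulations in Landau gauge indicate that $D(0)$ vanishes in two dimensions but not in three or four [3]. One would therefore like to know exactly how much the restriction to $\Omega$ says about $D(k)$.

The region $\Omega$ lies inside an ellipsoid [4, 5]. Zwanziger [6] sharpened the ellipsoid and obtained the bound $J\le N$, where the coupling constant is absorbed into $D$. To our knowledge this is the strongest bound on $J$ that has been derived without approximation.

Approximate calculations suggest much more. At one loop, Gribov's no-pole condition on the ghost propagator reads $NJ\le1$. Its consequences were studied by Cucchieri, Dudal and Vandersickel [7], who also treated the ghost Dyson-Schwinger equation under assumptions on the vertex. The all-order form of the condition [8] involves the full inverse of the Faddeev-Popov operator, and is no longer a condition on $D$ alone. Other exact results concern the free energy in a plane-wave source [9]. For scalar operators, Maz'ya and Verbitsky [10] showed that a divergence-free drift is form-bounded by the Laplacian precisely when it is the divergence of a skew matrix of bounded mean oscillation. Applied to one color component at a time, this gives a bound that does not decrease with $N$.

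The exact and one-loop results thus differ by a factor $N^2$. The difference matters because $NJ$ is the quantity that is held fixed in the 't Hooft limit, where $J\le N$ becomes empty. In the present article we close this gap up to a constant independent of $N$. We also prove a converse, which shows that positivity implies no other restriction on $D(k)$.

Section II fixes the setting and describes the method. The results are stated in Sec. III, and their consequences at low and high momentum are discussed in Sec. IV. Section V lists what remains open. The two continuum bounds are proved in Appendices A and B, and the ensembles that show optimality are constructed in Appendix C. Appendix D treats asymptotically Gaussian fields, and Appendix E the lattice.

## II. Set-up and basic idea

### A. Elementary properties

Let $d\ge2$ be the dimension of space-time in Landau gauge, and the dimension of space in Coulomb gauge, where all fields are taken at one time. Put $n=N^2-1$. We write $A_\mu=t^bA^b_\mu$, with $[t^a,t^b]=f^{abc}t^c$ and $\mathrm{tr}\,t^at^b=-\delta^{ab}/2$. The adjoint field $\mathsf A_\mu^{ac}=f^{abc}A^b_\mu$ is a real antisymmetric $n\times n$ matrix. The region $\Omega$ consists of the fields with $\partial_\mu A_\mu=0$ for which
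$$M=M_0+M_1\ge0,\qquad M_0=-\partial^2,\qquad M_1=-\mathsf A_\mu\partial_\mu .\tag{1}$$
We work at infinite volume and use (1) only on wave functions of compact support. This condition is inherited by infinite-volume limits of periodic configurations in the Gribov region.

An *ensemble* is a translation-invariant probability distribution on $\Omega$ with a tempered two-point function. With $\int_k\equiv\int d^dk/(2\pi)^d$, we define
$$\langle A^b_\mu(x)A^b_\nu(0)\rangle=n\int_kD_{\mu\nu}(k)e^{ik\cdot x},\qquad J=\frac1d\sum_\mu\int_k\frac{D_{\mu\mu}(k)}{k^2}.\tag{2}$$
If $D_{\mu\nu}=D(k)(\delta_{\mu\nu}-k_\mu k_\nu/k^2)$, this is the $J$ of the abstract. The action, and in particular the matter content, plays no role.

Because $\Omega$ is convex and translation invariant, it is preserved by convolution with a smooth probability density of compact support. Shrinking the support and using Fatou's lemma, we see that it suffices to prove upper bounds on $J$ for smooth fields of finite variance. Lipschitz wave functions may then be used.

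### B. Basic idea of bounds

Let $u$ be a real function of compact support and $\eta,\eta'$ constant real color vectors. Transversality gives $\int uA^b_\mu\partial_\mu u=0$, and therefore
$$(u\eta,Mu\eta')=\|\partial u\|^2\,\eta\cdot\eta' .\tag{3}$$
The gauge field itself is recovered from
$$M(x_\mu\eta)=-\mathsf A_\mu\eta .\tag{4}$$
Since $M$ defines a non-negative scalar product, (3) limits the overlap of $\mathsf A_\mu\eta$ with any trial function $\chi$ in terms of $(\chi,M\chi)$. The coordinate function is used in a related way in the field shift of Maggiore and Schaden and its compactly supported version [11].

If $\chi$ is linear in $A$, then $(\chi,M\chi)$ contains a cubic term. In [6] this term is controlled by $M_1\le(N^2-1)M_0$. We show that $M_1\le NM_0$, and that a sum over colors halves the cubic term. This gives $J\le\frac12+\frac1N$.

To reach the order $1/N$ we use no upper bound on $M_1$ at all. We attach one real "tent" function to each dyadic cube, and orthogonalize the tents in the scalar product defined by $M$, from small cubes to large. Equation (3) bounds each step by a multiple of the unit color matrix, and the contributions of all scales can be summed with no dependence on $N$.

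## III. Bounds on gluon propagator

### A. Bound in the continuum

*Statement 1:* Every ensemble in $\Omega$ satisfies
$$J\le\min\Big\{\frac12+\frac1N,\ \frac{C_d}N\Big\},\tag{5}$$
where
$$C_d=2d\Big(\frac43\Big)^{d-1}\kappa_d^2,\qquad \kappa_d=1+\sqrt{2^d(d-1)}+\sqrt{2^{d+1}d}.\tag{6}$$
If $-A$ also lies in $\Omega$ for almost every $A$, then $J\le1/N$.

The proof is in Appendices A and B. The constant $C_d$ has not been optimized and is large: $C_2<262$, $C_3<1518$ and $C_4<7022$. The first entry of (5) is the useful one for small groups, and the second fixes the dependence on $N$.

### B. Bound on the lattice

We use the lattice field and propagator of [6], which are recalled in Appendix E.

*Statement 2:* On the infinite lattice, in any minimal Landau or Coulomb gauge,
$$J\equiv\frac1d\int_{-\pi}^{\pi}\frac{d^dk}{(2\pi)^d}\,\frac{\sum_\mu\cos^2(k_\mu/2)D_{\mu\mu}(k)}{4\sum_\lambda\sin^2(k_\lambda/2)}\le\min\Big\{\frac12+\frac1N,\ \frac{C'_d}N\Big\},\tag{7}$$
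where $C_d'=(3/2)^{d-1}C_d$.

### C. Optimality and converse

*Statement 3:* There are continuum ensembles in $\Omega$, invariant under Euclidean motions and global color rotations, with the following properties.

(a) Any prescribed radial $D(k)\ge0$ with $NJ\le1/(2d)$ is the propagator of such an ensemble.

(b) For all $N$ and $d$, there are such ensembles with $NJ$ arbitrarily close to $(d-1)/d$.

(c) For $N=2$, $d=4$, and also for $N=2^{\lfloor d/2\rfloor}$ with any $d$, there is such an ensemble with $J=(d-1)N/[4(N^2-1)]$.

These ensembles, constructed in Appendix C, are not Yang-Mills measures and need not be ergodic. They show the limit of what can be deduced from the restriction to $\Omega$. For $d=4$ the results compare as follows.

| Group | Bound on $J$ in [6] | Bound (5) | Attained or approached in $\Omega$ |
|---|---|---|---|
| $SU(2)$ | $2$ | $1$ | $1/2$ |
| $SU(3)$ | $3$ | $5/6$ | $1/4$ |
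| $N\to\infty$ | $N$ | $C_4/N$ | $3/(4N)$ |

Part (c) gives $NJ=16/15$ for $d=5$, $N=4$, and $NJ>(d-1)/4$ along the sequence $N=2^{\lfloor d/2\rfloor}$. Hence the one-loop inequality $NJ\le1$ is not a general consequence of positivity, and the constant in (5) must grow with $d$.

### D. Bound for asymptotically Gaussian fields

Regard $G_{\nu\mu}=\partial_\nu(-\partial^2)^{-1}\mathsf A_\mu$ as a real $dn\times dn$ matrix field. It has finite variance, because $\langle\mathrm{Tr}\,G^TG\rangle=dn\,NJ$. Consider ensembles labeled by a cut-off $\Lambda$, with $NJ\to s$ as $\Lambda\to\infty$. We call the family *asymptotically Gaussian* if, for each integer $m$, one can write $G=G_1+\dots+G_m+G'$ so that, as $\Lambda\to\infty$:

1. $G_i$ is obtained from $G$ by a real radial momentum filter supported in $0<a_i\le|k|\le b_i$, and $b_i/a_{i+1}\to0$.
2. $G'\to0$ in mean square.
3. The joint moments of the $G_i(0)$ tend to those of independent centered Gaussian matrices with $\langle G_i^TG_i\rangle=(s/m)\mathbb 1$.

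On the lattice we also require $b_m\to0$ in lattice units.

*Statement 4:* For an asymptotically Gaussian family of ensembles in $\Omega$,
$$\lim_{\Lambda\to\infty}J\le\frac1{2N}.\tag{8}$$

## IV. Discussion

### A. Infrared bound at large $N$

Write $D=g^2D_0$ and $\lambda=g^2N$. Then (5) gives
$$\lambda\,\frac{d-1}d\int_k\frac{D_0(k)}{k^2}\le C_d .\tag{9}$$
By Fatou's lemma, (9) holds for any pointwise limit of $D_0$ as $N\to\infty$ at fixed $\lambda$. In four space-time dimensions one uses (7) at fixed lattice spacing. Thus, in the planar theory too, $k^{d-2}D_0(k)$ cannot have a nonzero limit at $k=0$. In particular a planar propagator in $d=2$ that is continuous at the origin vanishes there. The bound of [6] has $N^2$ on the right of (9), and gives these conclusions only at finite $N$.

The bound also locates the suppression. For example, if $d=3$ and $D_0(k)\ge z/k^2$ for all $k\ge k_0$, then $k_0\ge z\,g^2N/(3\pi^2C_3)$. The earlier bound gives only the scale $g^2/N$.

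It was observed in [6] that the simulated propagator in $d=3,4$ is more strongly suppressed than a bound on $J$ requires. By Statement 3(a), any shape of $D(k)$ with finite $J$ occurs in $\Omega$ after multiplication by a constant. An explanation of the additional suppression must therefore use properties of the measure beyond its support and these symmetries.

### B. High-momentum bound in Landau and Coulomb gauge

This subsection relies on the perturbative renormalization group in four space-time dimensions, as does the corresponding discussion in [6]. In Landau gauge, let $Z_3\approx z_3\ln^p\Lambda$ be the renormalization constant, and let $D_r\approx r/(k^2\ln^pk)$ be the renormalized propagator at large $k$. In Coulomb gauge $k^2$ is replaced by $2|\mathbf k|$. It is found in [6] that, for an asymptotically free theory in either gauge,
$$\lim_{\Lambda\to\infty}J=\frac{z_3r}{2N},$$
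whence $z_3r\le2N^2$. With the same assumptions, (7) improves this to
$$z_3r\le\min\{N+2,\ 2C_d'\}.\tag{10}$$

In this limit each octave of momentum makes a vanishing contribution to $J$, and almost all of $J$ comes from momenta at which the running coupling tends to zero. This motivates the hypothesis of Sec. III D, which we have not proved for the Yang-Mills measure. If it holds, (8) gives
$$z_3r\le1\tag{11}$$
for every $N$.

Perturbation theory saturates (11). The ratio of the bare propagator to the free one is $z_3r(\ln\Lambda/\ln k)^p$. At $k=\epsilon\Lambda$, with $\epsilon$ small and fixed, this ratio tends to its tree value as the bare coupling goes to zero, so $z_3r=1$. The perturbative propagator is then exactly as large as positivity allows for a Gaussian field spread over many scales, in both gauges and for any number of flavors compatible with asymptotic freedom.

## V. Concluding remarks

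For a non-negative $D(k)$ to be the propagator of an ensemble in the Gribov region, $NJ\le C_d$ is necessary and $NJ\le1/(2d)$ is sufficient. Up to a factor that depends only on the dimension, this determines the constraint that the Gribov region places on the propagator.

We have not found the best constant for general ensembles. For $SU(2)$ in $d=4$ it is now known within a factor of 2, and for $SU(3)$ within a factor of $10/3$. At large $N$ there is much room to reduce $C_d$. It would also be useful to compare lattice values of $J$ with (7), and to see whether they approach $1/(2N)$ at weak coupling.

## Appendix A: Ellipsoidal bound on continuum configurations

### 1. Reflection of the Gribov region

Write $M_1=S^bH^b$, where $(S^b)_{ac}=if^{abc}$ acts on color and $H^b=iA^b_\mu\partial_\mu$ acts on space. Both are Hermitian, and
$$S^aS^a=N,\qquad S^aS^bS^a=\tfrac N2S^b .\tag{A1}$$

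*Lemma:* If $A\in\Omega$, then $M_1\le NM_0$. Equivalently, $-A/N\in\Omega$.

*Proof:* Let $e\in\mathbb C^n$ be the unit root vector proportional to the matrix unit $E_{12}$. Let $e_g$ be its image under a global color rotation $g$, and put $v_g^b=e_g^\dagger S^be_g$. Roots have unit length in our normalization, so $v^b_gv^b_g=1$. Since $S^b$ is imaginary, $\bar e_g^{\,\dagger}S^b\bar e_g=-v_g^b$.

For any $\psi$, apply (1) to the wave function $\bar e_g\,(e_g^\dagger\psi)$. This gives
$$\big(\psi,\ e_ge_g^\dagger\,[M_0-v_g^bH^b]\,\psi\big)\ge0 .\tag{A2}$$
We average over $g$. By Schur's lemma, $\int dg\,e_ge_g^\dagger=1/n$.

The matrices $T^b=\int dg\,v^b_g\,e_ge_g^\dagger$ form an invariant tensor with three adjoint indices, hence a combination of $f^{abc}$ and $d^{abc}$. A Weyl reflection takes $e$ to $\bar e$ up to a phase. Replacing $e$ by $\bar e$ in the integral thus shows that $T^b=-(T^b)^T$, so $T^b=cS^b$. Taking the trace with $S^b$ gives $1=cNn$. The average of (A2) is therefore $n^{-1}(\psi,[M_0-M_1/N]\psi)\ge0$. $\square$

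The averaging is modeled on the measure-and-prepare "universal NOT" operation of quantum information theory [12].

### 2. Trial wave function

Fix a direction $\mu$, not summed, and parameters $a>0$ and $t\ge1$. Let $\mathcal B$ be the box $|x_\mu|\le a$, $|x_\nu|\le t^2a$ for $\nu\ne\mu$. Let $F$ be a product of functions of one variable. On the sides of the box the $\mu$-th factor equals $x_\mu$ and the others equal 1. Outside, each factor falls linearly to zero over a distance $ta$. Then $F=x_\mu$ on $\mathcal B$, and direct integration gives
$$\rho_t\equiv\frac{\|\partial F\|^2}{|\mathcal B|}=\Big(1+\frac1t\Big)\Big(1+\frac1{3t}\Big)^{d-1}+\frac{(d-1)(1+t)}{3t^3}\Big(1+\frac1{3t}\Big)^{d-2}.\tag{A3}$$
This is independent of $a$ and tends to 1 as $t\to\infty$.

Let $\eta$ be a unit color vector, and let $\chi$ be real and vanish outside $\mathcal B$. By (3) and (4), positivity on $F\eta+\chi$ reads
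$$\rho_t|\mathcal B|-2(\chi,\mathsf A_\mu\eta)+(\chi,M\chi)\ge0 .\tag{A4}$$

Take any real $\phi^b(x)$ that vanishes outside $\mathcal B$. Choose for $\eta$ the $c$-th basis vector, put $\chi=iS^c\phi$, and sum over $c$. By (A1),
$$n\rho_t|\mathcal B|-2N(\phi,A_\mu)+N\big(\phi,[M_0+\tfrac12M_1]\phi\big)\ge0 .\tag{A5}$$
The lemma bounds the last term by $N(1+N/2)\|\partial\phi\|^2$. Optimizing the normalization of $\phi$, we obtain for every $A\in\Omega$
$$(\phi,A_\mu)^2\le\gamma\,n\rho_t|\mathcal B|\,\|\partial\phi\|^2,\qquad\gamma=\frac12+\frac1N .\tag{A6}$$
If also $-A\in\Omega$, we add to (A5) the same inequality for $(-A,-\phi)$. The term in $M_1$ cancels, and (A6) holds with $\gamma=1/N$.

### 3. Expectation value

Let $\zeta$ vanish outside $\mathcal B$ and rise to 1 across an inner boundary layer of unit width. Put $\phi=\zeta\,(\epsilon-\partial^2)^{-1}A_\mu$ and $I=\int_kD_{\mu\mu}/(k^2+\epsilon)$, with $\epsilon>0$. As $a\to\infty$ the layer occupies a vanishing fraction of the box, so
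$$\frac{\langle(\phi,A_\mu)\rangle}{|\mathcal B|}\to nI,\qquad\frac{\langle\|\partial\phi\|^2\rangle}{|\mathcal B|}\to n\int_k\frac{k^2D_{\mu\mu}}{(k^2+\epsilon)^2}\le nI .$$
The expectation of (A6), with the Schwarz inequality, gives $I^2\le\gamma\rho_tI$. Letting $t\to\infty$ and $\epsilon\to0$, and averaging over $\mu$, we obtain $J\le\gamma$.

## Appendix B: Bound of order $1/N$

Comparing Dirichlet problems on nested cubes is a familiar device in homogenization theory [13]. Here the only control on the operator is positivity and the identity (3).

### 1. Tent functions

Fix $\ell_0>0$ and an integer $m$. For $j=0,\dots,m$, tile space by cubes of side $2\ell_j$, where $\ell_j=2^j\ell_0$, with a vertex at the origin. These tilings are nested. To the cube $Q$ with center $z$ and half-side $\ell$ we attach
$$h_Q(x)=c_\ell\prod_\nu\Big(1-\frac{|x_\nu-z_\nu|}\ell\Big)_+,\qquad c_\ell^{-2}=2d\Big(\frac23\Big)^{d-1}\ell^{d-2},\tag{B1}$$
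so that $\|\partial h_Q\|=1$. On each cube $R\subsetneq Q$, the function $h_Q$ is multilinear, that is, affine in each coordinate. We need three facts.

(i) *The vector fields $\partial h_Q$ are orthonormal.* If $R\subsetneq Q$, then $h_Q$ is harmonic on $R$ and $h_R$ vanishes on the boundary of $R$. Cubes that are not nested have disjoint interiors.

(ii) For $R\subsetneq Q$ write $h_Q=p_{QR}\cdot x+r_{QR}$ on $R$, where $p_{QR}$ is the mean of $\partial h_Q$ over $R$. *Summing over the cubes $R\subset Q$ that lie $i\ge1$ levels below $Q$,*
$$\sum_R\int_R|\partial r_{QR}|^2=1-(1-4^{-i})^{d-1}\le(d-1)4^{-i}.\tag{B2}$$
Indeed, each component of $\partial h_Q$ is a product of $d-1$ one-dimensional tents and a factor that is constant on each $R$. Replacing a one-dimensional tent by its averages on $2^i$ equal intervals multiplies its squared norm by $1-4^{-i}$.

(iii) *If $r$ is multilinear on a cube $R$, there is a function $\tilde r$ of compact support with $\partial\tilde r=\partial r$ on $R$ and*
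$$\|\partial\tilde r\|^2\le2^d\int_R|\partial r|^2 .\tag{B3}$$
To see this, scale $R$ to $[-1,1]^d$, drop the constant term, and expand $r$ in monomials. Continue each one-dimensional factor, $x_\nu$ or 1, linearly to zero at $x_\nu=\pm2$. By parity, the gradients of distinct monomials are orthogonal both before and after this extension. For a monomial of degree $q\ge1$, the extension multiplies the squared norm of the gradient by
$$2^q\Big(\frac43\Big)^{d-q}\Big(1+\frac{d-q}{4q}\Big)\le2^q\Big(\frac53\Big)^{d-q}\le2^d .$$

### 2. Orthogonalization

Fix $A\in\Omega$. Give the real wave functions of compact support the scalar product $(\psi,M\psi')$, and divide out the null vectors. Let $\mathcal H_Q$ be the finite-dimensional span of all $h_R\eta$ with $R\subseteq Q$. Since $M$ is local, these spaces are orthogonal for cubes with disjoint interiors.

Let $P_Q$ project onto the orthogonal complement, in $\mathcal H_Q$, of the spaces $\mathcal H_R$ with $R\subsetneq Q$. The $P_Q$ are mutually orthogonal, and $\sum_{R\subseteq Q}P_R$ projects onto $\mathcal H_Q$. For real scalar functions $u,v$ define the $n\times n$ matrix
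$$W_Q[u,v]_{ab}=(u\eta_a,\,MP_Q\,v\eta_b),\tag{B4}$$
where the $\eta_a$ are the color basis vectors.

For $\psi\in\mathcal H_Q$, the product $(\psi,Mv\eta)$ involves only $\partial v$ on $Q$. Hence $W_Q[u,v]$ depends only on the gradients of $u$ and $v$ on $Q$, and we may take $u$ or $v$ to be a coordinate function. Bessel's inequality and (3) give the matrix inequality
$$\sum_QW_Q[u,u]\le\|\partial u\|^2\,\mathbb 1\tag{B5}$$
for $u$ of compact support. Every term on the left is non-negative.

Let $\mathbf W_Q$ be the non-negative $dn\times dn$ matrix with blocks $W_Q[x_\nu,x_\mu]$, and put $w_Q=\mathrm{Tr}\,\mathbf W_Q/(dn)$. For a $d$-tuple $X=(X_\mu)$ of color matrices, put $|X|^2=(dn)^{-1}\sum_\mu\mathrm{tr}\,X_\mu^TX_\mu$. We write $W_Q[u,x]$ for the $d$-tuple $W_Q[u,x_\mu]$.

The matrix (B4) has the form $K_u^TK_v$, where $K_u\eta=P_Q(u\eta)$. Therefore, in terms of the operator norm,
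$$|W_Q[u,x]|^2\le\|W_Q[u,u]\|\ w_Q .\tag{B6}$$

We draw two consequences from (B5). First, by (B3), each diagonal block of $\sum_{R\subseteq Q}\mathbf W_R$ is at most $2^d|Q|$. A non-negative matrix with $d\times d$ blocks is at most $d$ times its block-diagonal part, so
$$\sum_{R\subseteq Q}\mathbf W_R\le2^dd\,|Q|\,\mathbb 1 .\tag{B7}$$

Second, take $u=F$ from Appendix A, with $\mathcal B$ a union of cubes of the top level $m$. Then $\sum_{Q\subset\mathcal B}W_Q[x_\mu,x_\mu]\le\rho_t|\mathcal B|$. By translation invariance all top-level cubes contribute equally to the expectation. Letting $t\to\infty$ and averaging over $\mu$, we find for any top-level cube $Q_*$
$$\Big\langle\sum_{Q\subseteq Q_*}w_Q\Big\rangle\le|Q_*| .\tag{B8}$$

### 3. Sum over scales

Let $X_{Q\mu}=-\int h_Q\mathsf A_\mu$. For any family of $d$-tuples indexed by cubes, define the norm
$$\|X\|_*^2=|Q_*|^{-1}\Big\langle\sum_{Q\subseteq Q_*}|X_Q|^2\Big\rangle .$$

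*Lemma:* $\|X\|_*\le\kappa_d$, for all $N$, $\ell_0$ and $m$.

*Proof:* By (4), and because $h_Q\eta\in\mathcal H_Q$, we have $X_Q=\sum_{R\subseteq Q}W_R[h_Q,x]$. We split this into three parts,
$$X^{(1)}_Q=W_Q[h_Q,x],\qquad X^{(2)}_Q=\sum_{R\subsetneq Q}W_R[r_{QR},x],\qquad X^{(3)}_Q=\sum_{R\subsetneq Q}W_R[p_{QR}\cdot x,\,x].$$

For the first part, (B5) gives $W_Q[h_Q,h_Q]\le1$. Thus $\|X^{(1)}\|_*\le1$ by (B6) and (B8).

For the second part, (B3) and (B5) give $\|W_R[r_{QR},r_{QR}]\|\le2^d\int_R|\partial r_{QR}|^2$. Restrict the sum to the cubes $R$ that lie $i$ levels below $Q$. Then (B6), the Schwarz inequality and (B2) give
$$\Big|\sum_RW_R[r_{QR},x]\Big|^2\le2^d(d-1)4^{-i}\sum_Rw_R .$$
At fixed $i$, each $R$ occurs for at most one $Q$. So by (B8) this contribution has norm at most $2^{-i}\sqrt{2^d(d-1)}$. The sum over $i\ge1$ gives $\|X^{(2)}\|_*\le\sqrt{2^d(d-1)}$.

For the third part, define on $Q_*$ the symmetric matrix field
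$$Z(x)=\sum_{R\ni x}\mathbf W_R/|R| .$$
The terms with $R\supseteq Q$ are constant on $Q$, and $\int\partial h_Q=0$. Consequently
$$X^{(3)}_{Q\mu}=\int\partial_\nu h_Q\,Z_{\nu\mu}.$$
By (i) and Bessel's inequality, applied to each matrix element,
$$\sum_{Q\subseteq Q_*}|X_Q^{(3)}|^2\le\frac1{dn}\int_{Q_*}\mathrm{Tr}\,Z^2 .$$
Only nested pairs of cubes contribute to $Z^2$, and the trace of a product of two non-negative matrices is non-negative. As in the energy inequality of martingale theory, (B7) now gives
$$\int_{Q_*}\mathrm{Tr}\,Z^2\le2\sum_{Q\subseteq Q_*}\frac1{|Q|}\mathrm{Tr}\Big(\mathbf W_Q\sum_{R\subseteq Q}\mathbf W_R\Big)\le2^{d+1}d\sum_{Q\subseteq Q_*}\mathrm{Tr}\,\mathbf W_Q .$$
Hence $\|X^{(3)}\|_*\le\sqrt{2^{d+1}d}$ by (B8). The three estimates add up to $\kappa_d$. $\square$

### 4. Conversion to momentum space

The squared Fourier transform of $h_Q$ is $c_\ell^2\ell^{2d}\,\Pi_\ell(k)$, where
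$$\Pi_\ell(k)=\prod_\nu\Big[\frac{\sin(k_\nu\ell/2)}{k_\nu\ell/2}\Big]^4 .$$
A factor $N$ enters through $\mathrm{tr}\,\mathsf A^T\mathsf A'=NA^bA'^b$. By (2) and (B1), the lemma becomes
$$\frac1{4d(4/3)^{d-1}}\ \frac Nd\sum_\mu\int_kD_{\mu\mu}(k)\sum_{j=0}^m\ell_j^2\,\Pi_{\ell_j}(k)\le\kappa_d^2 .\tag{B9}$$
Now $\Pi_{2\ell}=\Pi_\ell\prod_\nu\cos^4(k_\nu\ell/2)$, and
$$1-\prod_\nu\cos^4(k_\nu\ell/2)\le2\sum_\nu\sin^2(k_\nu\ell/2)\le\tfrac12\ell^2k^2 .$$
The sum over levels is therefore bounded below by a telescoping sum,
$$\sum_{j=0}^m\ell_j^2\,\Pi_{\ell_j}\ge\frac2{k^2}\big(\Pi_{\ell_0}-\Pi_{2\ell_m}\big)\ge0 .\tag{B10}$$
Let $\ell_0\to0$ and $\ell_m\to\infty$. The bracket tends to 1 for $k\ne0$, and there is no weight at $k=0$ by Appendix A. Fatou's lemma turns (B9) into $NJ\le C_d$. This completes the proof of Statement 1.

## Appendix C: Ensembles inside the Gribov region

### 1. Prescribed propagator

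We use plane waves of amplitude $\sqrt2\,|k|$, a scale that also appears in the free-energy bounds of [9].

The operator $-\partial_y^2+p^2+\sqrt2\,p\cos y$ is non-negative on the line for every real $p$. Indeed the bottom of its spectrum is the lowest $2\pi$-periodic eigenvalue. In terms of Fourier coefficients $c_j$, the periodic quadratic form is
$$\sum_j(j^2+p^2)|c_j|^2+\sqrt2\,p\,\mathrm{Re}\sum_j\bar c_jc_{j+1}.$$
For each pair of neighbors $j,j'$ with $|j'|=|j|+1$, use $\sqrt2\,|p\,c_jc_{j'}|\le\frac12p^2|c_j|^2+|c_{j'}|^2$. This subtracts $p^2$ from the coefficient of $|c_0|^2$, and $1+\frac12p^2$ from each of the others. All coefficients remain non-negative.

Let $\tau\in su(N)$ be $i$ times the traceless part of a projector of rank $\lfloor N/2\rfloor$. Then $\mathrm{ad}\,\tau$ has eigenvalues $0,\pm i$, and $\tau^b\tau^b=2\lfloor N^2/4\rfloor/N\ge n/(2N)$. Take a unit vector $\varepsilon\perp k$ and $0\le\alpha\le1$, and put
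$$A_\mu=\sqrt2\,\alpha\,|k|\,\varepsilon_\mu\,\tau\cos(k\cdot x+\theta).$$
Diagonalize $\mathrm{ad}\,\tau$ and Fourier transform in the directions orthogonal to $k$. In units with $|k|=1$, each block of $M$ is bounded below by the operator just considered, with $p=0$ or $p=\pm\alpha\,\varepsilon\cdot p_\perp$. Hence $A\in\Omega$.

Given $D$ with $J>0$, choose $\theta$, $\varepsilon$ and a global color rotation uniformly. Choose $k$ with probability density
$$\frac{d-1}{d\,J}\,\frac{D(k)}{(2\pi)^dk^2}.$$
By (2), the propagator of this ensemble is $D(k)\,\alpha^2\tau^b\tau^b/(dnJ)$. It equals $D(k)$ for $\alpha^2=dnJ/(\tau^b\tau^b)\le2dNJ$. This is at most 1 by hypothesis, which proves Statement 3(a).

### 2. Layered configurations

A periodic configuration with Fourier coefficients $a_k$ and zero mean yields an invariant ensemble when it is averaged over translations, rotations and color rotations. For this ensemble $J=(dn)^{-1}\sum_k|a_k|^2/k^2$.

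Let $(\nu_j,b_j)$ be a list in which each pair with $2\le\nu\le d$ and $1\le b\le n$ occurs $m$ times. For an integer $L\ge2$ put
$$A_\nu=\partial_1\beta_\nu,\qquad\beta_\nu=\sqrt{\frac2{Nm}}\sum_j\delta_{\nu\nu_j}\,t^{b_j}\cos(L^jx_1).$$
This field is transverse and has $NJ=(d-1)/d$.

Fourier transform in $x_2,\dots,x_d$. At momentum $p\ne0$, with $y=|p|x_1$, we have $M_0=p^2(1-\partial_y^2)$ and $M_1=p^2\,\Gamma'(y)$, where $\Gamma=-\hat p_\nu\beta^b_\nu S^b$. Split $\Gamma=\Gamma_++\Gamma_0+\Gamma_-$. Here $\Gamma_+$ contains the $y$-frequencies $\ge L^{1/2}$, and $\Gamma_-$ those $\le L^{-1/2}$.

At most one term is left in $\Gamma_0$, so $\|\Gamma_0\|\le\sqrt{2/m}$. Also $\|\Gamma_-'\|=O(L^{-1/2})$. The implied constants depend on $m,N,d$, but not on $p$.

The non-oscillating part of $\Gamma_+^2$ is at most $S^bS^b/N=1$, and its other terms have frequencies $\ge L^{1/2}$. Put $E=\|u\|^2+\|u'\|^2$. Integrating the oscillating terms by parts gives $\|\Gamma_+u\|^2\le\|u\|^2+O(L^{-1/2})E$. Therefore
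$$|(u,\Gamma'u)|\le2\|u'\|\,\|(\Gamma_++\Gamma_0)u\|+O(L^{-1/2})E\le\Big[1+\sqrt{2/m}+O(L^{-1/4})\Big]E .$$
Given $\epsilon>0$, take $m$ large and then $L$ large. Then $\pm A/(1+\epsilon)\in\Omega$, which proves Statement 3(b).

### 3. Configurations for which $M$ is a square

Let $q_1,\dots,q_d$ be $N\times N$ matrices with $q_\mu^\dagger q_\nu+q_\nu^\dagger q_\mu=2\delta_{\mu\nu}$, and with $q_\mu^\dagger q_\nu$ traceless for $\mu\ne\nu$. For $N=2$, $d=4$ take $q=(1,i\sigma_1,i\sigma_2,i\sigma_3)$. For $N=2^{\lfloor d/2\rfloor}$ take the Hermitian Dirac matrices. Put $s_\mu=\mathrm{sign}\cos x_\mu$ and
$$A_\nu=\sum_{\mu\ne\nu}\partial_\mu\beta_{\mu\nu},\qquad\beta_{\mu\nu}=\tfrac12s_\mu s_\nu\,q_\mu^\dagger q_\nu .$$
Here $\beta_{\mu\nu}=-\beta_{\nu\mu}\in su(N)$, so $A$ is a transverse distribution. For anti-Hermitian $\psi$, integration by parts and cyclicity of the trace give
$$(\psi,M\psi)=\|\partial\psi\|^2+4\sum_{\mu\ne\nu}\int\mathrm{tr}\,\partial_\mu\psi^\dagger\beta_{\mu\nu}\partial_\nu\psi=2\int\mathrm{tr}\,Y^\dagger Y\ge0,$$
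where $Y=\sum_\mu s_\mu q_\mu\partial_\mu\psi$. Thus $A\in\Omega$.

The Fourier modes of $\beta_{\mu\nu}$ have exactly two nonzero momentum components, $k_\mu$ and $k_\nu$. Hence
$$\sum_k\frac{|a_k|^2}{k^2}=\sum_{\mu<\nu}\beta^b_{\mu\nu}\beta^b_{\mu\nu}=\frac{d(d-1)}2\cdot\frac N2 .$$
Division by $dn$ proves Statement 3(c).

## Appendix D: Bound for asymptotically Gaussian fields

The trial function below is adapted from the scale-by-scale correctors of Chatzigeorgiou, Morfe, Otto and Wang [14] for diffusion in a Gaussian drift. There each scale increases the effective diffusivity. Here each scale decreases it, and positivity limits the total decrease.

Put $B=G+G^T$. Its blocks are $B_{\nu\mu}=G_{\nu\mu}-G_{\mu\nu}$, and $\mathsf A_\mu=-\partial_\nu B_{\nu\mu}$. Let $\chi$ be a smooth field, jointly stationary with $A$, such that $\chi$ and its derivatives have finite moments. Use $\zeta\chi$ in (A4), take the expectation, and let $a\to\infty$ and then $t\to\infty$. After integration by parts,
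$$\big\langle\partial\psi^T(1-B)\,\partial\psi\big\rangle\ge0,\qquad\psi=x_\mu\eta+\chi ,\tag{D1}$$
where $\partial\psi$ is a vector with $dn$ components. Since $B$ has finite variance, any smoothing of $A$ may be removed in (D1).

Write $(G_i)_{\nu\lambda}=\partial_\nu\phi_{i\lambda}$, with $\phi_i$ stationary and supported in the same momentum shell. For real constants $\alpha_i$ define
$$\psi_0=x_\mu\eta,\qquad\psi_i=\psi_{i-1}+\alpha_i\,\phi_{i\lambda}\,\partial_\lambda\psi_{i-1}.$$
Then
$$\partial\psi_i=(1+\alpha_iG_i)\,\partial\psi_{i-1}+\alpha_i\,\phi_{i\lambda}\,\partial\partial_\lambda\psi_{i-1}.\tag{D2}$$

Let $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$. The momenta in $\partial\psi_{i-1}$ are at most $mb_{i-1}$, and those in $\phi_i$ are at least $a_i$. Bernstein's inequalities, which follow from convolution with integrable kernels and so apply to stationary fields, give
$$\|\phi_i\|_q\le C\|G_i\|_q/a_i,\qquad\|\partial\partial\psi_{i-1}\|_q\le Cmb_{i-1}\|\partial\psi_{i-1}\|_q .$$
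By Hölder's inequality and induction, $\partial\psi_i$ has bounded moments, and the last term of (D2) tends to zero in every $\|\cdot\|_q$. The contribution of $G'$ to (D1) also tends to zero. So the limit of (D1) is
$$\Big\langle U^T\Big[1-\sum_i(G_i+G_i^T)\Big]U\Big\rangle\ge0,\qquad U=(1+\alpha_mG_m)\cdots(1+\alpha_1G_1)\,\partial\psi_0,\tag{D3}$$
where the $G_i$ are now independent Gaussian matrices.

Put $\delta=s/m$, which we may assume positive. Let $B_<$ be any constant matrix that is antisymmetric in its Lorentz indices. Then
$$\langle G_i^TG_i\rangle=\delta,\qquad\langle G_iG_i\rangle=0,\qquad\langle G_i^TB_<G_i\rangle=0 .$$
The last two identities hold before the limit is taken. The second follows by integration by parts and transversality. The third holds because $\langle\partial_\nu f\,\partial_\lambda f'\rangle$ is symmetric in $\nu,\lambda$ for stationary fields $f,f'$. Odd Gaussian moments vanish, so
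$$\big\langle(1+\alpha G_i)^T(\sigma-B_<-G_i-G_i^T)(1+\alpha G_i)\big\rangle=\sigma-2\alpha\delta+\alpha^2\sigma\delta-B_< .\tag{D4}$$

We use (D4) to average (D3) over $G_m,G_{m-1},\dots$ in turn, starting from $\sigma_0=1$, with $B_<$ the sum over the remaining shells. The remaining $\alpha_i$ may be set to zero at any stage, so (D3) requires every $\sigma_j$ produced in this way to be non-negative. Moreover $\sigma_j>0$ for $j<m$, since otherwise a further step with $\alpha>0$ would give a negative value.

Choosing $\alpha=1/\sigma_j$ at each step, we get $\Delta_j\equiv\sigma_j-\sigma_{j+1}=\delta/\sigma_j$. From $\Delta_j\le\sigma_j$ it follows that $\Delta_j\le\sqrt\delta$, and clearly $\sum_j\Delta_j\le1$. Summing the identity $2\delta=\sigma_j^2-\sigma_{j+1}^2+\Delta_j^2$ over the $m$ steps gives
$$2s\le1+\sqrt{s/m}.$$
Statement 4 follows as $m\to\infty$.

## Appendix E: Bounds on the lattice

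### 1. Notation and positivity

The lattice field is $A^b_{x\mu}=-\mathrm{tr}[t^b(U_{x\mu}-U_{x\mu}^\dagger)]$. Its propagator is defined as in (2), with the field placed at the midpoint of its link.

We take the following result from Zwanziger [5], and Appendix D of [6]. At any local minimum of the gauge-fixing function, $\sum_\mu(A_{x\mu}-A_{x-e_\mu,\mu})=0$ and $\mathcal K_0+M_1\ge0$. Here $\mathcal K_0$ is minus the free lattice Laplacian, and
$$(M_1\psi)_x=-\tfrac12\sum_\mu\big(\mathsf A_{x\mu}\psi_{x+e_\mu}-\mathsf A_{x-e_\mu,\mu}\psi_{x-e_\mu}\big).$$
In this appendix $M$ denotes $\mathcal K_0+M_1$.

This operator is real and symmetric, couples only nearest neighbors, and annihilates constants. Again $M_1=S^bH^b$, with $H^b$ Hermitian. Equation (3) holds with the lattice gradient. Equation (4) holds with $A_\mu$ replaced by
$$\bar A_{x\mu}=\tfrac12(A_{x\mu}+A_{x-e_\mu,\mu}),$$
whose propagator is $\cos^2(k_\mu/2)D_{\mu\mu}(k)$. The symbol of $\mathcal K_0$ is $K^2=4\sum_\nu\sin^2(k_\nu/2)$.

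### 2. Proof of Statement 2

Appendix A uses only the properties just listed, together with (A3). For integer $a$ and $t$, the lattice value of $\|\partial F\|^2/|\mathcal B|$ tends to $\rho_t$ as $a\to\infty$. This proves the first bound in (7), and (B8) is unchanged.

In Appendix B take $\ell_0=1$, and restrict the same functions $h_Q$ and $\tilde r$ to lattice sites. Interior sites of non-overlapping cubes are never neighbors, and the neighbors of an interior site lie in the closed cube. So the orthogonality and locality used in (B4) still hold. Facts (i) and (ii), and the representation of $X^{(3)}$ as an integral, concern the continuum functions and need no change.

Only the right-hand side of (B5), for $u=h_Q$ and $u=\tilde r$, has to be re-estimated. Each one-dimensional factor of a tent or of an extended monomial consists of constant pieces and of ramps of integer length that start from zero. The sum of its squared differences equals the integral of its squared derivative.

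For a ramp of length $\ell$ and unit height, the trapezoidal sum of its square is $\ell/3+1/(6\ell)$. This is at most $3/2$ times the integral. Distinct monomials remain orthogonal by parity. Hence the lattice value of $\|\partial u\|^2$ is at most $(3/2)^{d-1}$ times the continuum value, and the lemma of Appendix B holds with $\kappa_d^2$ multiplied by $(3/2)^{d-1}$.

Finally, (B9) holds with this constant, with the propagator of $\bar A$, and with
$$\Pi_\ell=\prod_\nu\Big[\frac{\sin(k_\nu\ell/2)}{\ell\sin(k_\nu/2)}\Big]^4 .$$
The doubling identity for $\Pi_\ell$ is the same, and $|\sin(k_\nu\ell/2)|\le\ell\,|\sin(k_\nu/2)|$. So (B10) holds with $k^2$ replaced by $K^2$ and with $\Pi_1=1$. The limit $m\to\infty$ gives the second bound in (7).

### 3. Asymptotically Gaussian lattice fields

Define $G_{\nu\mu}=\nabla^+_\nu\mathcal K_0^{-1}\mathsf A_\mu$, where $\nabla^\pm$ are the forward and backward differences. Then $\mathsf A_\mu=-\nabla^-_\nu B_{\nu\mu}$, and summation by parts gives
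$$(\psi,M_1\psi)=-\sum_{x,\nu,\mu}\bar\nabla_\nu\psi^TB_{\nu\mu}\bar\nabla_\mu\psi ,$$
where $\bar\nabla$ averages the differences along two parallel edges of the $\nu\mu$ plaquette.

Thus (D1), (D2) and the second-moment identities of Appendix D hold up to shifts of band-limited factors by one lattice step. By Bernstein's inequality, such a shift changes a factor by a relative amount $O(mb_m)$ in every $\|\cdot\|_q$. Since $b_m\to0$, the limiting relations (D3) and (D4) are the same, and Statement 4 holds on the lattice.
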